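\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Elim}{\operatorname{Elim}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sparse arithmetic Nullstellensatz]{Sparse arithmetic Nullstellensatz, resultants and mixed volumes}
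\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective Nullstellensatz over the integers for sparse Laurent
polynomials, with no hypothesis on their zeroes at toric infinity. The supports
and the heights in the B\'ezout identity are bounded simultaneously by mixed
volumes, with leading constant one. The main term of the height bound is optimal
for every family of supports covered by the theorem whose members generate the
lattice.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $f_1,\ldots,f_k\in\Z[t_1,\ldots,t_n]$ have no common zero in $\C^n$. By
\emph{Hilbert's Nullstellensatz} they satisfy a \emph{B\'ezout identity}
\begin{equation}\label{bi}
\alpha=\sum_i g_if_i,
\end{equation}
where $\alpha$ is a nonzero integer and the $g_i$ have integer coefficients. The
\emph{arithmetic Nullstellensatz} asks how small such an identity can be made,
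both in its monomials and in its coefficients. We write $\|f\|_1$ and
$\|f\|_\infty$ for the usual norms of the vector of coefficients of $f$, and
$h(f):=\log\max\{1,\|f\|_\infty\}$ for its \emph{height}.

In terms of the degrees of the input, the problem is well understood. Sharp degree
bounds are due to Koll\'ar \cite{Kol88} and Jelonek \cite{Jel05}. Heights were
studied by Philippon \cite{Phi91}, Berenstein and Yger \cite{BY91}, and Krick,
Pardo and Sombra \cite{KPS01}. D'Andrea, Krick and Sombra then proved the following.

\begin{theorem}[\cite{DKS13}]\label{dks}
If $k\le n+1$ and $f_j$ has degree $d_j\ge1$, there is an identity \eqref{bi} with
$\deg(g_if_i)\le d_1\cdots d_k$ and
$$h(\alpha),\ h(g_i)+h(f_i)\le d_1\cdots d_k\Big(\sum_{j=1}^k\frac{h(f_j)}{d_j}+(4n+8)\log(n+3)\Big).$$
\end{theorem}

For sparse polynomials, the products of degrees should become mixed volumes. When
there are no common zeroes in the toric variety of the Minkowski sum of the Newton
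polytopes, the supports in \eqref{bi} are very small \cite{CE00,Tui11,Wul11}.
D'Andrea and Jeronimo \cite{DJ24} refined these supports through a Koszul complex
whose determinant is the sparse resultant, and observed that systems with zeroes at
infinity call for other methods. For such systems, bounds on the supports were
obtained by Sombra \cite{Som99} and by Herrero, Jeronimo and Sabia \cite{HJS}. To
our knowledge, the best bound on the heights is still the following one. We set
$\Delta:=\{0,e_1,\ldots,e_n\}\subset\Z^n$.

\begin{theorem}[{\cite[Corollary 3]{KPS01}}]\label{kps}
Let $d\ge1$ and $h$ bound the degrees and the heights of $f_1,\ldots,f_k$. Let $V$
be $n!$ times the volume of the convex hull of $\Delta$ and their supports. There
is an identity \eqref{bi} with $\deg(g_i)\le 2n^2dV$ and
$$h(\alpha),\ h(g_i)\le 2(n+1)^3\,dV\big(h+\log k+2^{2n+4}d\log(d+1)\big).$$
\end{theorem}

\begin{remark}
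The resultant of $n+1$ polynomials with this Newton polytope has total degree
$(n+1)V$, so one expects heights close to $(n+1)Vh$. Theorem \ref{kps} exceeds this
by a factor $2(n+1)^2d$, and has an additive term which is exponential in $n$ and
quadratic in $d$. It also ignores the differences between the individual supports.
\end{remark}

\begin{example}\label{running}
The following family, used in \cite{Som99,KPS01,HJS}, will serve for comparison.
For $n,\delta\ge2$, let
$$f_i=a_{i0}+\sum_{j=1}^na_{ij}t_j+\sum_{j=1}^\delta b_{ij}(t_1\cdots t_n)^j,\qquad 1\le i\le k.$$
Here $d=V=n\delta$. The degree bound of \cite{HJS} is $n^2\delta^2$, and the height
bound of Theorem \ref{kps} has order $n^5\delta^2(h+\log k)+4^nn^6\delta^3\log(n\delta)$.
\end{example}

In this paper we prove a sparse counterpart of Theorem \ref{dks} with the expected
main terms. To treat the affine space and the torus $\T^n:=(\C^*)^n$ together, we
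fix an $n$-dimensional rational polyhedral cone $\Gamma\subset\R^n$, which may
contain lines. Let $\Z[\Gamma]\subset\Z[t^{\pm1}]$ be the ring of Laurent
polynomials supported in $\Gamma$, and $U_\Gamma$ the complex affine toric variety
with coordinate ring $\Z[\Gamma]\otimes\C$. Thus $U_\Gamma=\C^n$ for
$\Gamma=\R^n_{\ge0}$, and $U_\Gamma=\T^n$ for $\Gamma=\R^n$. We consider finite sets
\begin{equation}\label{hyp}
0\in\cB_i\subset\cA_i\subset\Gamma\cap\Z^n,\qquad
\text{with $\cB_i$ generating the cone $\Gamma$},\qquad 0\le i\le n,
\end{equation}
and polynomials
\begin{equation}\label{fi}
f_i=\sum_{a\in\cA_i}f_{i,a}t^a\in\Z[\Gamma],\qquad 0\le i\le n.
\end{equation}
Coefficients are allowed to vanish. On $\C^n$ one can take $\cB_i=\Delta$ after
adding $\Delta$ to the supports, as in \cite{KPS01,HJS}. On the torus, \eqref{hyp}
asks that $0$ be an interior point of $\conv(\cB_i)$. We set
$$P_i:=\conv(\cA_i),\quad N_i:=\#\cA_i,\quad
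Q:=\conv\Big(\bigcup_i\cA_i\Big),\quad K:=\conv\Big(\bigcup_i\cB_i\Big),$$
and from now on $d$ is an upper bound for the diameter of $Q$ in the norm
$\|\cdot\|_\infty$.

Mixed volumes are normalized so that $\MV_n(P,\ldots,P)=n!\vol(P)$. Let $M_i\ge1$
be the mixed volume of the $P_j$ with $j\ne i$. For a vector
$\omega=(\omega_{i,a})$ of nonnegative reals, define
$$P_i^\omega:=\conv\{(a,0),(a,\omega_{i,a}):a\in\cA_i\}\subset\R^{n+1},\qquad
\cM(\omega):=\MV_{n+1}(P_0^\omega,\ldots,P_n^\omega).$$
This is the \emph{mixed integral} of the upper envelopes of the $P_i^\omega$, in the
sense of Philippon and Sombra \cite{PS08}. Finally, let $M$ be the value of $\cM$ at
the vector with $\omega_{i,0}=1$ for all $i$ and all other entries zero. It
satisfies $M\le\sum_iM_i$ and $M\le n!\vol(Q)$. If $P_0$ is contained in every
$P_i$, then $M=\MV_n(P_1,\ldots,P_n)$. See Lemma \ref{mv} for these facts.

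\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $f_0,\ldots,f_n$ be as in \eqref{fi}, without common zeroes
in $U_\Gamma$. Let $\omega_{i,a}\ge0$ be such that $|f_{i,a}|\le e^{\omega_{i,a}}$,
and set $\Theta:=\max\{1,\sum_ie^{-\omega_{i,0}}\|f_i\|_1\}$. Then there are
$\alpha\in\Z\setminus\{0\}$ and $g_0,\ldots,g_n\in\Z[\Gamma]$ satisfying \eqref{bi}
such that
\begin{enumerate}
\item every $g_i$ is supported in $MK+(2n+1)Q$;
\item $h(\alpha)\le\cM(\omega)+2\sum_{j}M_j\log(2N_j)$;
\item $h(g_i)\le\cM(\omega)+2\sum_{j}M_j\log(2N_j)+(2n+1)\log\Theta+n^2\log(20nd)$.
\end{enumerate}
If we choose $\omega_{i,a}=h(f_i)$ for all $i$ and $a$, then
$$\cM(\omega)=\sum_{j=0}^nM_j\,h(f_j),\qquad \Theta\le N_0+\cdots+N_n,$$
and {\rm(3)} holds with $h(g_i)+h(f_i)$ on the left-hand side.
\end{theorem}

On $\C^n$ with $\cB_i=\Delta$, part (1) gives
$\deg(g_if_i)\le M+(2n+2)\max_j\deg(P_j)$, where $\deg(P_j)$ is the largest degree
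of a monomial in $P_j$. The same number $M$ appears in \cite[Proposition 5]{HJS},
multiplied by the maximal degree of the $f_j$.

\begin{remark}
Theorem \ref{main} applies to any number of polynomials. If there are fewer than
$n+1$, add copies of the zero polynomial, with $\cA_i=\cB_i$. If there are
$k+1>n+1$, introduce $k-n$ new affine variables and add their exponent vectors to
all the $\cA_i$ and $\cB_i$. Then apply the theorem in dimension $k$, and set the
new variables to zero.
\end{remark}

In the setting of Theorem \ref{kps} we obtain bounds that do not depend on $k$.

\begin{corollary}\label{unmixed}
With the hypotheses and notation of Theorem \ref{kps}, there is an identity
\eqref{bi} with $\deg(g_if_i)\le V+(2n+2)d$ and
$$h(\alpha),\ h(g_i)\le(n+1)V\big(h+3\log(2V+2n)\big)+5n^2\log(20nd).$$
\end{corollary}

For Example \ref{running}, the degree bound becomes $(2n+3)n\delta$ and the height
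bound becomes $(n+1)n\delta\,h+O(n^2\delta\log(n\delta))$. Both were at least
quadratic in $\delta$, and the height bound was exponential in $n$.

The term $\cM(\omega)$ in Theorem \ref{main} is the correct one for each individual
family of supports, and not only in the worst case.

\begin{theorem}\label{sharp}
Assume \eqref{hyp} and that each $\cA_i$ generates the group $\Z^n$. Let $\omega$
have entries in $\N$. There is a constant $c>0$ with the following property. For
infinitely many $s\in\N$ there are $f_0,\ldots,f_n$ as in \eqref{fi}, without common
zeroes in $U_\Gamma$ and with $|f_{i,a}|\le c\,s^{\omega_{i,a}}$, such that every
identity \eqref{bi} in $\Z[t^{\pm1}]$ satisfies
$$h(\alpha)\ge\cM(\omega)\log s-c\qquad\text{and}\qquad
\max_i\big(h(g_i)+h(f_i)\big)\ge\cM(\omega)\log s-c.$$
\end{theorem}

For these systems, Theorem \ref{main} gives $h(\alpha)\le\cM(\omega)\log s+O(1)$. In
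Example \ref{running} with $k\ge n+1$, the coefficient $(n+1)n\delta$ of $h$ is
therefore exact. The coefficient of $K$ in Theorem \ref{main}(1) is also sharp. The
Masser--Philippon example, in the form given in the introduction of \cite{KPS01},
consists of $n$ polynomials of degree $d$ for which necessarily
$\deg(g_1)\ge d^n-d$, and our bound for it is $d^n+(2n+1)d$. We do not claim that
the remaining terms are optimal.

\begin{remark}
Some hypothesis like \eqref{hyp} is necessary. Let $n=2m+1$, with variables
$t_0,\ldots,t_m,s_1,\ldots,s_m$. Consider the following $n+1$ polynomials, where
$1\le j\le m$ and the monomials allowed in each are listed in braces:
$$t_0-2\ \ \{1,t_0\},\qquad 0\ \ \{1,t_j\},\qquad
t_j-t_{j-1}^2\ \ \{s_j,t_j,t_{j-1}^2\},\qquad t_m-1\ \ \{1,t_m,s_1,\ldots,s_m\}.$$
Solving by substitution shows that any $n$ generic equations with these supports
have at most two roots in the torus, so $M_i\le2$ for all $i$. The polynomials have
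no common zero. They all vanish modulo $2^{2^m}-1$ at $t_j=2^{2^j}$, $s_j=1$, so
this number divides every possible $\alpha$.
\end{remark}

The proof of Theorem \ref{main} has two parts. In the first one we extract from the
sparse resultant an identity which is \emph{polynomial}, rather than linear, in the
$f_i$. Here we follow Jelonek's idea \cite{Jel05} of perturbing the system by a
finite map, which also underlies \cite{DKS13,HJS}, together with Canny's idea
\cite{Can90} of taking the first nonzero coefficient of a perturbed resultant.
Expanding the powers of the $f_i$ in that identity would give supports of size $MQ$.
The second part shows that high powers cost nothing, neither in the supports nor in
the heights. We write $f^\gamma:=f_0^{\gamma_0}\cdots f_n^{\gamma_n}$.

\begin{theorem}\label{reduction}
Let $K\subset Q$ be any lattice polytopes in $\R^n$ containing $0$, with $Q$ of
dimension $n$ and of diameter at most $d$ in the norm $\|\cdot\|_\infty$. Let
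$f_0,\ldots,f_n\in\Z[t^{\pm1}]$ be supported in $Q$, and let $\nu\in\N$. Suppose that
a nonzero integer $\alpha$ is a finite sum
\begin{equation}\label{poly}
\alpha=\sum_{\gamma\in\N^{n+1}\setminus\{0\}}\varphi_\gamma f^\gamma,
\end{equation}
with all $\varphi_\gamma\in\Z[t^{\pm1}]$ supported in $\nu K$. Let
$\lambda_0,\ldots,\lambda_n\ge1$ and
$\Lambda\ge|\alpha|+\sum_\gamma\lambda^\gamma\|\varphi_\gamma\|_1$ be real numbers,
and set
$$\Theta:=\max\Big\{1,\sum_i\|f_i\|_1/\lambda_i\Big\},\qquad
\Xi:=2^n\big(2\,n!\,(\nu+n+2)d^n\big)^{n/2}.$$
Then $\alpha=\sum_ig_if_i$, with $g_i\in\Z[t^{\pm1}]$ supported in $\nu K+(2n+1)Q$
and
$$\|g_i\|_\infty\le2\,\Xi\,\Theta^{2n+1}\Lambda/\lambda_i+\sum_{j\ne i}\|f_j\|_1 .$$
\end{theorem}

Theorems of Skoda and Brian\c con--Skoda type have been applied to the
Nullstellensatz since Brownawell \cite{Bro87}; see for instance
\cite{Phi91,EL99,Wul11}. Applied to a \L ojasiewicz inequality in the usual way, they
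multiply the main terms by about $n$. We avoid this loss by applying them only to
the tail of \eqref{poly}. They then yield an integer solution of unknown size and a
real solution of small size. The two differ by a Koszul syzygy, and rounding this
syzygy gives a small integer solution.

Section \ref{tools} collects the tools we need. Theorem \ref{reduction} is proved in
Section \ref{sred}, Theorem \ref{main} and Corollary \ref{unmixed} in Section
\ref{smain}, and Theorem \ref{sharp} in Section \ref{ssharp}.

\section{Background and tools}\label{tools}

\subsection{Homogeneous coordinates}\label{cox}
Let $K\subset Q$ be as in Theorem \ref{reduction}, and let
$\eta_1,\ldots,\eta_\ell$ be the primitive inner normals to the facets of $K+Q$. For
$\Pi=pK+qQ$ with $p,q\in\N$, set $b_j(\Pi):=-\min_{a\in\Pi}\langle\eta_j,a\rangle$.
The vector $b(\Pi)\in\Z^\ell$ is additive in $\Pi$, and
$$\Pi=\{a\in\R^n:\langle\eta_j,a\rangle\ge-b_j(\Pi)\ \text{for all }j\}.$$
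As in \cite{Cox95}, we identify $t^a$ with $\prod_jx_j^{\langle\eta_j,a\rangle}$, and
grade $S:=\Z[x_1,\ldots,x_\ell]$ by the cokernel of the map $\Z^n\to\Z^\ell$ given by
the $\eta_j$. The \emph{$\Pi$-homogenization} $g\mapsto x^{b(\Pi)}g$ is then a
bijection from the Laurent polynomials supported in $\Pi$ onto the graded piece of
$S$ of degree $[b(\Pi)]$. The same holds with real or complex coefficients.

\subsection{Mixed volumes and sparse eliminants}
In this subsection we assume \eqref{hyp}. We use Bernstein's theorem \cite{Ber75}: a
generic square system with given supports has only simple roots in the torus, and
their number is the mixed volume of the Newton polytopes.

\begin{lemma}\label{mv}
The function $\cM$ is continuous, nondecreasing and homogeneous of degree one.
Moreover:
\begin{enumerate}
\item if $\omega'_{i,a}=h_i\ge0$ for all $i,a$, then
$\cM(\omega+\omega')=\cM(\omega)+\sum_iM_ih_i$;
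\item $\cM(\omega)\ge M_i\,\omega_{i,a}$ for all $i,a$;
\item $M\le\sum_iM_i$ and $M\le n!\vol(Q)$, and $M=M_0$ if $P_0\subset P_i$ for all
$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the corresponding properties of mixed volumes. In
(1), $P_i^{\omega+\omega'}$ is the sum of $P_i^\omega$ and a vertical segment of
length $h_i$, so the formula follows by multilinearity. If $\omega_{i,a}$ is the
only nonzero entry of $\omega$, then the $P_j^\omega$ with $j\ne i$ are horizontal
and $\cM(\omega)=M_i\omega_{i,a}$. Monotonicity then gives (2).

The inequalities in (3) follow from monotonicity, by comparing with (1) and with the
pyramid of height one over $Q$. For the last claim we may enlarge the supports
without changing the polytopes, and assume $\cA_0\subset\cA_i$ for all $i$. Then $M$
is the number of roots in $\T^{n+1}$ of a generic system $f_i(t)+y_is=0$,
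$0\le i\le n$. Eliminating $s$ by means of the first equation leaves a generic
system with supports $\cA_1,\ldots,\cA_n$, which has $M_0$ roots.
\end{proof}

Given $f=(f_0,\ldots,f_n)$ as in \eqref{fi}, let $W(f,\cB)$ be the set of all
complex vectors $u=(u_{i,b})_{0\le i\le n,\,b\in\cB_i}$ for which the system
\begin{equation}\label{pert}
f_i(t)+\sum_{b\in\cB_i}u_{i,b}t^b=0,\qquad0\le i\le n,
\end{equation}
has a solution in $\T^n$.

\begin{lemma}\label{hyper}
The Zariski closure of $W(f,\cB)$ is an irreducible hypersurface defined over $\Q$.
\end{lemma}

\begin{proof}
The equations \eqref{pert} express the $u_{i,0}$ in terms of $t$ and the other
$u_{i,b}$. Hence they define an irreducible variety of pairs $(t,u)$, defined over
$\Q$, whose dimension is one less than that of the space of vectors $u$. It is
enough to find a fiber of its projection to $u$ with an isolated point. At
$t=(1,\ldots,1)$, the gradient of $\sum_bu_{i,b}t^b$ is $\sum_bu_{i,b}\,b$. This is
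an arbitrary vector of $\C^n$, because $\cB_i$ spans $\R^n$. So we can choose $u$
such that this point solves \eqref{pert} and the last $n$ equations have independent
gradients there.
\end{proof}

Take $f=0$ and $\cB_i=\cA_i$. An irreducible equation in $\Z[c_{i,a}]$ of the
resulting hypersurface is the \emph{sparse eliminant} $\Elim$. The sparse resultant
of \cite{DJ24} is a power of it. Sombra proved in \cite[Lemma 1.3]{Som04} that
\begin{equation}\label{sombra}
|\Elim(c)|\le\prod_{i=0}^n\Big(\sum_{a\in\cA_i}|c_{i,a}|\Big)^{M_i}
\qquad\text{whenever }\sum_{a\in\cA_i}|c_{i,a}|\ge1\text{ for all }i.
\end{equation}
The next two statements are variants of standard facts, and we include their proofs.

\begin{lemma}\label{curve}
Let $\omega$ have entries in $\N$, and let $c_{i,a}(s)$ be generic polynomials in one
variable of degrees $\omega_{i,a}$. The system $\sum_ac_{i,a}(s)t^a=0$,
$0\le i\le n$, has exactly $\cM(\omega)$ roots $(t,s)\in\T^{n+1}$, all simple. The
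polynomial $\Elim(c(s))$ is nonzero, and its roots are simple and are the
$s$-coordinates of the roots of the system. If each $\cA_i$ generates $\Z^n$, these
$s$-coordinates are pairwise distinct.
\end{lemma}

\begin{proof}
The first claim is Bernstein's theorem. The constant terms of the $c_{i,a}(s)$ are
generic, so $s\mapsto c(s)$ is a general translate of a parametrized curve. By
generic transversality it is transversal to $\{\Elim=0\}$, does not meet this
hypersurface at $s=0$, and avoids any given subvariety of codimension at least two.
The points of the hypersurface whose system has no root in $\T^n$ lie in such a
subvariety. This proves the second claim.

If each $\cA_i$ generates $\Z^n$, then, since $0\in\cA_i$, two distinct points of
$\T^n$ impose $2(n+1)$ independent linear conditions on $c$. Pairs of points depend
on $2n$ parameters. So the systems with two distinct roots also lie in a subvariety
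of codimension at least two, and the last claim follows.
\end{proof}

\begin{proposition}\label{size}
For every $\omega\ge0$, each monomial $c^\kappa$ of $\Elim$ satisfies
$\langle\kappa,\omega\rangle\le\cM(\omega)$. Moreover, if
$|c_{i,a}|\le e^{\omega_{i,a}}$ for all $i,a$, then
$$\log|\Elim(c)|\le\cM(\omega)+\sum_iM_i\log N_i.$$
\end{proposition}

\begin{proof}
By homogeneity and continuity, it suffices to prove the first claim for integer
$\omega$. In that case the maximum of $\langle\kappa,\omega\rangle$ is the degree of
$\Elim(c(s))$, which is at most $\cM(\omega)$ by Lemma \ref{curve}.

For the second claim, the maximum principle allows us to assume
$c_{i,a}=\theta_{i,a}e^{\omega_{i,a}}$ with $|\theta_{i,a}|=1$. By the first claim,
the entire function
$$z\longmapsto e^{-\cM(\omega)z}\,\Elim\big((\theta_{i,a}e^{\omega_{i,a}z})_{i,a}\big)$$
is bounded on $\operatorname{Re}z\ge0$. On the imaginary axis its modulus is at most
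$\prod_iN_i^{M_i}$, by \eqref{sombra}. The Phragm\'en--Lindel\"of principle gives the
same bound at $z=1$.
\end{proof}

\subsection{Mahler measures}
Let $E=\sum_\kappa e_\kappa u^\kappa$ be a nonzero polynomial and $\rho$ a vector of
positive radii. We denote by $m_\rho(E)$ the mean of $\log|E|$ over the torus
$\{|u_j|=\rho_j\}$. It is additive on products. It is nonnegative if $E$ has integer
coefficients and all radii are at least one.

Suppose that the variables come in groups $(u_{i,b})_b$ and that $E$ has degree at
most $M_i$ in the $i$-th group. Then for all $\xi_{i,b}\ge0$,
\begin{equation}\label{mahler}
\sum_\kappa|e_\kappa|\rho^\kappa\xi^\kappa\le
e^{m_\rho(E)}\prod_i\Big(1+\sum_b\xi_{i,b}\Big)^{M_i}.
\end{equation}
Indeed, after rescaling we may assume that all radii are one. The $j$-th coefficient
of a univariate polynomial $p$ of degree at most $D$ has modulus at most
$\binom Dje^{m(p)}$. Applying this to one variable after another bounds $|e_\kappa|$
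by $e^{m_\rho(E)}$ times a product of multinomial coefficients, one for each group.
This gives \eqref{mahler}; compare \cite[Lemma 1.1]{KPS01}.

\subsection{Division theorems}
We write $\overline J$ for the integral closure of an ideal $J$ in a domain. An
element $r$ lies in $\overline J$ if and only if $v(r)\ge v(J)$ for every valuation
$v$ of the fraction field which is nonnegative on the domain
\cite[Section 6.8]{HS06}.

\begin{theorem}[Lipman and Sathaye \cite{LS81}; see {\cite[Theorem 13.3.3]{HS06}}]\label{ls}
If an ideal $I$ of a regular ring is generated by $p$ elements, then
$\overline{I^{p+w}}\subset I^{w+1}$ for all $w\ge0$.
\end{theorem}

The next statement is the case of $n+1$ functions of Skoda's theorem.

\begin{theorem}[Skoda \cite{Sko72}]\label{skoda}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, $\psi$ a plurisubharmonic function
on $\Omega$, and $F=(F_0,\ldots,F_n)$ a nonzero tuple of holomorphic functions on
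$\Omega$, with Euclidean norm $|F|$. Let $q>n$. If $r$ is holomorphic and the
right-hand side below is finite, then $r=\sum_ir_iF_i$ with $r_i$ holomorphic and
$$\sum_i\int_\Omega|r_i|^2|F|^{-2q}e^{-\psi}\le
\frac q{q-n}\int_\Omega|r|^2|F|^{-2q-2}e^{-\psi},$$
where the integrals are taken with respect to Lebesgue measure.
\end{theorem}

Finally, we need a consequence of the exactness of the Skoda complex
(\cite{EL99}, \cite[Theorem 9.6.36]{Laz04}).

\begin{proposition}\label{koszul}
Let $I=(F_0,\ldots,F_n)$ be a nonzero ideal of $\C[x_1,\ldots,x_\ell]$. If
$\sigma_0,\ldots,\sigma_n\in I^n$ and $\sum_i\sigma_iF_i=0$, then
$\sigma_i=\sum_jT_{ij}F_j$ for a skew-symmetric matrix of polynomials $(T_{ij})$.
\end{proposition}

\begin{proof}
Let $\pi:Y\to\C^\ell$ be a log resolution of $I$, with $I\cO_Y=\cO_Y(-D)$. The $F_i$
generate this line bundle. Hence they define an exact Koszul complex with terms
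$$\textstyle\bigwedge^j\C^{n+1}\otimes\cO_Y\big(K_{Y/\C^\ell}-(n+1-j)D\big),\qquad0\le j\le n+1.$$
By local vanishing \cite[Theorem 9.4.1]{Laz04}, these terms have no higher direct
images, so the complex of global sections is exact. The global sections of
$\cO_Y(K_{Y/\C^\ell}-cD)$ form an ideal of $\C[x]$ containing $I^c$. The claim
follows from exactness at $j=1$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}\label{sred}

Set $m:=2n+2$. We cut \eqref{poly} at order $m$ and define
\begin{equation}\label{tail}
r:=\alpha-\sum_{0<|\gamma|<m}\varphi_\gamma f^\gamma
=\sum_{|\gamma|\ge m}\varphi_\gamma f^\gamma.
\end{equation}
The first expression controls $r$ where the $f_i$ are large, and the second one
where they are small. Since $0\in K\cap Q$, the first expression also shows that $r$
is supported in $\nu K+mQ$.

Let $\Pi:=\nu K+(n+1)Q$. For $J=(j_0,\ldots,j_n)\in\{0,\ldots,n\}^{n+1}$ we write
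$f_J:=f_{j_0}\cdots f_{j_n}$, and similarly for other tuples. With the notation of
Subsection \ref{cox}, let $F_i\in S$ be the $Q$-homogenization of $f_i$, and let $I$
be the ideal generated by the $F_i$.

\begin{lemma}\label{integer}
There are $p_J\in\Z[t^{\pm1}]$, supported in $\Pi$, such that $r=\sum_Jp_Jf_J$.
\end{lemma}

\begin{proof}
Let $\tilde r\in S$ be the $(\nu K+mQ)$-homogenization of $r$. Let $v$ be a valuation
of the fraction field of $S$ which is nonnegative on $S$, and put
$e:=\min_iv(f_i)$. The elements $x^{b(\nu K)}\alpha$ and
$x^{b(\nu K)}\varphi_\gamma$ belong to $S$, so they have nonnegative value. Using the
first expression in \eqref{tail} if $e<0$, and the second one if $e\ge0$, we get
$v(x^{b(\nu K)}r)\ge me$. Therefore
$$v(\tilde r)\ge m\big(e+v(x^{b(Q)})\big)=m\min_iv(F_i).$$
Hence $\tilde r\in\overline{I^{m}}$. The ring $S$ is regular, so Theorem \ref{ls}
gives $\tilde r\in I^{n+1}$. Write $\tilde r$ as a combination of the $F_J$, keep the
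components of degree $[b(\Pi)]$ of the coefficients, and dehomogenize.
\end{proof}

Let $\bar f:=(f_0/\lambda_0,\ldots,f_n/\lambda_n)$.

\begin{lemma}\label{real}
There are $q_J\in\R[t^{\pm1}]$, supported in $\Pi$, such that $r=\sum_Jq_J\bar f_J$
and $\|q_J\|_\infty\le\Xi\,\Theta^{n+1}\Lambda$.
\end{lemma}

\begin{proof}
Write $t_j=e^{y_j+\sqrt{-1}\,\theta_j}$. For a polytope $P$, let
$H_P(y):=\max_{a\in P}\langle a,y\rangle$. On $\T^n$ we have
\begin{equation}\label{pointwise}
|r|\le\Lambda\,e^{\nu H_K(y)}|\bar f|^m\qquad\text{and}\qquad
|\bar f|\le\Theta\,e^{H_Q(y)}.
\end{equation}
The second inequality is immediate. For the first one, use the first expression in
\eqref{tail} where $|\bar f|\ge1$, and the second expression where $|\bar f|\le1$.

Let $\varepsilon:=(2\,n!\,d^{n-1})^{-1}$ and
$$\psi:=2\nu H_K(y)+2\varepsilon\|y\|_1+2(y_1+\cdots+y_n).$$
This function is convex in $y$, hence plurisubharmonic on the pseudoconvex domain
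$\T^n$. Lebesgue measure equals $e^{2(y_1+\cdots+y_n)}dy\,d\theta$, so
\eqref{pointwise} gives
$$\int_{\T^n}|r|^2|\bar f|^{-2m}e^{-\psi}\le
(2\pi)^n\Lambda^2\int_{\R^n}e^{-2\varepsilon\|y\|_1}dy=(2\pi)^n\Lambda^2\varepsilon^{-n}.$$
Apply Theorem \ref{skoda} to $r$ with $q=2n+1$, then to each of the resulting
quotients with $q=2n$, and so on down to $q=n+1$. The product of the $n+1$ constants
$q/(q-n)$ is $\binom{2n+1}n\le4^n$. We obtain holomorphic functions $q_J$ on $\T^n$
with $r=\sum_Jq_J\bar f_J$ and
$$\int_{\T^n}|q_J|^2|\bar f|^{-2n-2}e^{-\psi}\le4^n(2\pi)^n\Lambda^2\varepsilon^{-n}.$$
Expand $q_J=\sum_{a\in\Z^n}q_{J,a}t^a$ as a Laurent series. By the second inequality
in \eqref{pointwise} and Parseval's identity in $\theta$,
\begin{equation}\label{parseval}
\sum_a|q_{J,a}|^2L(a)\le4^n\Theta^{2n+2}\Lambda^2\varepsilon^{-n},\qquad
L(a):=\int_{\R^n}e^{2\langle a,y\rangle-2H_\Pi(y)-2\varepsilon\|y\|_1}dy.
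\end{equation}

Suppose that $a\notin\Pi$. Then some facet of $\Pi$ has a primitive outer normal $w$
with $\langle a,w\rangle-H_\Pi(w)\ge1$. Every edge of $\Pi$ is parallel to an edge of
$K$ or of $Q$, hence to an integer vector with entries of modulus at most $d$. By
Cramer's rule, $\|w\|_1\le n!\,d^{n-1}$, so $\varepsilon\|w\|_1\le1/2$. The exponent
in $L(a)$ is therefore positive on an open cone around $w$. Thus $L(a)=\infty$ and
$q_{J,a}=0$.

Suppose now that $a\in\Pi$. Then $H_\Pi(y)-\langle a,y\rangle\le(\nu+n+1)d\,\|y\|_1$,
so $L(a)\ge((\nu+n+2)d)^{-n}$. By \eqref{parseval},
$|q_{J,a}|\le\Xi\,\Theta^{n+1}\Lambda$.

Since $r$ and the $f_i$ have real coefficients, we may finally replace each
$q_{J,a}$ by its real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Grouping the terms in Lemmas \ref{integer} and \ref{real} according to the first
index of $J$, we get
$$r=\sum_ig_i'f_i=\sum_ig_i''f_i,$$
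where the $g_i'$ have integer coefficients and the $g_i''$ have real coefficients.
All of them are supported in $\Pi+nQ$, and their $(\Pi+nQ)$-homogenizations belong
to $I^n\,\C[x]$. Moreover,
\begin{equation}\label{gsecond}
\lambda_i\|g_i''\|_\infty\le\max_J\|q_J\|_\infty\Big(\sum_j\|\bar f_j\|_1\Big)^n
\le\Xi\,\Theta^{2n+1}\Lambda.
\end{equation}

The ideal $I$ is nonzero because $\alpha\ne0$. We apply Proposition \ref{koszul} to
the homogenizations of the $g_i'-g_i''$, take graded components and real parts, and
dehomogenize. This gives a skew-symmetric matrix $(T_{ij})$ of real Laurent
polynomials, supported in $\Pi+(n-1)Q$, such that
$$g_i'-g_i''=\sum_jT_{ij}f_j.$$
For $i<j$, let $T_{ij}^*$ be obtained from $T_{ij}$ by rounding each coefficient to a
nearest integer. Put $T^*_{ji}:=-T^*_{ij}$ and $T^*_{ii}:=0$, and define
$$g_i^*:=g_i'-\sum_jT^*_{ij}f_j=g_i''+\sum_{j\ne i}(T_{ij}-T^*_{ij})f_j.$$
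The first expression shows that $g_i^*$ has integer coefficients, that it is
supported in $\Pi+nQ=\nu K+(2n+1)Q$, and that $\sum_ig_i^*f_i=r$. The second one and
\eqref{gsecond} give
$$\|g_i^*\|_\infty\le\Xi\,\Theta^{2n+1}\Lambda/\lambda_i+\sum_{j\ne i}\|f_j\|_1.$$

It remains to add the terms of low order. Assign each $\gamma$ with $0<|\gamma|<m$ to
the first index $i$ with $\gamma_i>0$. This writes $\alpha-r=\sum_ig_i^\circ f_i$,
where $g_i^\circ\in\Z[t^{\pm1}]$ is supported in $\nu K+2nQ$ and
$\|g_i^\circ\|_1\le\Theta^{2n}\Lambda/\lambda_i$. The polynomials
$g_i:=g_i^*+g_i^\circ$ have all the required properties.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{unmixed}}\label{smain}

We assume the hypotheses of Theorem \ref{main}, and set
$\lambda_i:=e^{\omega_{i,0}}$ and $W:=W(f,\cB)$. Let $E\in\Z[u]$ be an irreducible
equation of the closure of $W$, which exists by Lemma \ref{hyper}. We call
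$u_{0,0},\ldots,u_{n,0}$ the \emph{constant slots}. Let $\rho$ be the vector of radii
with $\rho_{i,0}=\lambda_i$, and $\rho_{i,b}=1$ for $b\ne0$.

The eliminant may vanish on all the systems \eqref{pert}. It nevertheless controls
the size of $E$.

\begin{proposition}\label{Ebound}
The polynomial $E$ has degree at most $M_i$ in the group $(u_{i,b})_{b}$, and total
degree at most $M$ in the constant slots. Moreover,
$$m_\rho(E)\le\cM(\omega)+\sum_iM_i\log(2N_i).$$
\end{proposition}

\begin{proof}
Introduce variables $w=(w_{i,a})$ for $a\in\cA_i\setminus\cB_i$. Regard $f$, $u$ and
$w$ as vectors of coefficients of systems supported in $\cA_0,\ldots,\cA_n$, and
expand
$$\Elim(f+u+w)=\sum_\kappa R_\kappa(u)\,w^\kappa,\qquad R_\kappa\in\Z[u].$$
Let $k_0$ be the smallest value of $|\kappa|$ for which $R_\kappa\ne0$.

Take $u\in W$, a solution $t\in\T^n$ of \eqref{pert}, and any $w$. Let $u'$ be the
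vector with entry $\sum_aw_{i,a}t^a$ in the $i$-th constant slot and zeroes
elsewhere. For every $s\in\C$, the system $f+u-su'+sw$ has the root $t$, so
$$0=\sum_\kappa R_\kappa(u-su')\,s^{|\kappa|}w^\kappa.$$
The coefficient of $s^{k_0}$ is $\sum_{|\kappa|=k_0}R_\kappa(u)w^\kappa$. Since $w$ is
arbitrary, every $R_\kappa$ with $|\kappa|=k_0$ vanishes on $W$. Choose a nonzero
one. By Gauss's lemma, $E$ divides it in $\Z[u]$.

The degree bounds now follow from the first part of Proposition \ref{size}, applied
to the indicator vector of the $i$-th group and to that of the constant slots.

If $|u_{i,b}|=\rho_{i,b}$ and $|w_{i,a}|=1$, then the entry $(i,a)$ of $f+u+w$ has
modulus at most $2e^{\omega_{i,a}}$. Cauchy's inequality in $w$, Proposition
\ref{size} and Lemma \ref{mv}(1) give
$$\log|R_\kappa(u)|\le\cM(\omega)+\sum_iM_i\log(2N_i).$$
The quotient $R_\kappa/E$ has integer coefficients, so
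$m_\rho(E)\le m_\rho(R_\kappa)$. This proves the last claim.
\end{proof}

Let $E_\mu$ be the nonzero homogeneous component of $E$ of lowest degree $\mu\ge0$.
The next proposition is the only place where we use that the $f_i$ have no common
zero.

\begin{proposition}\label{cone}
The form $E_\mu$ does not depend on the constant slots.
\end{proposition}

\begin{proof}
We may assume $\mu\ge1$. The polynomials $p^\mu E(u/p)$ converge to $E_\mu(u)$ as
$p\to\infty$, uniformly on compact sets. Let $v$ be a zero of $E_\mu$. Applying
Hurwitz's theorem on a line through $v$ on which $E_\mu$ is not identically zero, we
find vectors $v^{(p)}\to v$ with $E(v^{(p)}/p)=0$. The set $W$ is constructible and
Zariski dense in $\{E=0\}$, hence dense in the Euclidean topology. So we may assume
that $u^{(p)}:=v^{(p)}/p$ lies in $W$. Let $t_{(p)}\in\T^n$ be a solution of
\eqref{pert} for $u^{(p)}$.

We claim that $\max_{b\in\cB_i}|t_{(p)}^b|\to\infty$ for every $i$. Otherwise these
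monomials are bounded along a subsequence, for some $i$. By \eqref{hyp}, every
$a\in\Gamma\cap\Z^n$ has a positive multiple which is a sum of elements of $\cB_i$.
So each $t_{(p)}^a$ is bounded along that subsequence, and a further subsequence
converges to a point $\xi\in U_\Gamma$. Since $u^{(p)}\to0$, passing to the limit in
\eqref{pert} gives $f_0(\xi)=\cdots=f_n(\xi)=0$. This contradiction proves the claim.

After passing to a subsequence, there are $b_i\in\cB_i\setminus\{0\}$ with
$|t_{(p)}^{b_i}|\to\infty$. Let $z\in\C^{n+1}$, viewed as a vector supported on the
constant slots. For each $i$, add $z_i$ to $v^{(p)}_{i,0}$ and subtract
$z_i\,t_{(p)}^{-b_i}$ from $v^{(p)}_{i,b_i}$. The point $t_{(p)}$ still solves
\eqref{pert} for the modified vector divided by $p$, and the modified vectors
converge to $v+z$. Hence $E_\mu(v+z)=0$.

Consequently, for an arbitrary $v$, the polynomial $z\mapsto E_\mu(v+z)$ either
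vanishes identically or has no zeroes. In both cases it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z=(z_0,\ldots,z_n)$ and $v=(v_{i,b})_{b\in\cB_i\setminus\{0\}}$ be variables. Let
$G(z,t,v)$ be the result of substituting in $E$
\begin{equation}\label{subs}
u_{i,0}=-z_i-\sum_{b\in\cB_i\setminus\{0\}}v_{i,b}t^b,\qquad
u_{i,b}=v_{i,b}\quad(b\ne0).
\end{equation}
For $t\in\T^n$ and $z=f(t)$, the vector \eqref{subs} lies in $W$. Therefore
$G(f(t),t,v)=0$ identically.

For $z=0$, the substitution \eqref{subs} is linear and homogeneous in $v$. By
Proposition \ref{cone}, the component of degree $\mu$ in $v$ of $G(0,t,v)$ is then
$E_\mu(v)$, which does not involve $t$. Choose a monomial $v^\beta$ which appears in
$E_\mu$, with coefficient $\alpha\ne0$. The coefficient of $v^\beta$ in $G$ has the
form
$$\alpha-\sum_{\gamma\ne0}\varphi_\gamma(t)z^\gamma,\qquad
\varphi_\gamma\in\Z[t^{\pm1}],$$
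and it vanishes at $z=f(t)$. This is an identity of type \eqref{poly}.

By Proposition \ref{Ebound}, every monomial of $\varphi_\gamma$ is a product of at
most $M$ monomials $t^b$ with $b\in K$. Since $0\in K$, the polynomial
$\varphi_\gamma$ is supported in $MK$.

Write $E=\sum_\kappa e_\kappa u^\kappa$ and $n_i:=\#\cB_i\le N_i$. In \eqref{subs},
the sum of the absolute values of the coefficients of $u_{i,0}$, with $z_i$ weighted
by $\lambda_i$, is $\lambda_i+n_i-1\le\lambda_in_i$. We apply \eqref{mahler} with
$\xi_{i,0}=n_i$, and $\xi_{i,b}=1$ for $b\ne0$. Together with Proposition
\ref{Ebound}, this gives
$$|\alpha|+\sum_\gamma\lambda^\gamma\|\varphi_\gamma\|_1
\le\sum_\kappa|e_\kappa|\rho^\kappa\xi^\kappa
\le e^{m_\rho(E)}\prod_i(2n_i)^{M_i}
\le\Lambda:=e^{\cM(\omega)}\prod_i(2N_i)^{2M_i}.$$
In particular (2) holds.

We now apply Theorem \ref{reduction} with $\nu=M$. It provides $g_0,\ldots,g_n$
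satisfying \eqref{bi} and (1). They lie in $\Z[\Gamma]$ because
$K\subset Q\subset\Gamma$. By Lemma \ref{mv}(2) we have $\lambda_j\le\Lambda$ for all
$j$, so
$$\sum_{j\ne i}\|f_j\|_1\le\Theta\max_{j\ne i}\lambda_j\le\Theta\Lambda,
\qquad\text{and hence}\qquad
\|g_i\|_\infty\le3\,\Xi\,\Theta^{2n+1}\Lambda.$$
By Lemma \ref{mv}(3) we have $M\le n!\,d^n$, and therefore
$$3\,\Xi\le3\cdot2^n(2n+6)^{n/2}(n!\,d^n)^n\le(20nd)^{n^2}.$$
This proves (3).

Finally, suppose that $\omega_{i,a}=h(f_i)$ for all $i,a$. Then
$\Theta\le\sum_iN_i$, and $\cM(\omega)=\sum_jM_jh(f_j)$ by Lemma \ref{mv}(1). In
particular $\lambda_i\lambda_j\le\Lambda$ for $i\ne j$, so the same computation gives
$\lambda_i\max\{1,\|g_i\|_\infty\}\le3\,\Xi\,\Theta^{2n+1}\Lambda$. This is the last
claim.
\end{proof}

\begin{example}
Let $n=2$, $\cA_i=\cB_i=\Delta$, and $f_0=0$, $f_1=t_1-a$, $f_2=t_1-b$ with $a\ne b$.
These polynomials have a common zero at infinity, and
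$$E=\det\begin{pmatrix}u_{00}&u_{01}&u_{02}\\ u_{10}-a&u_{11}+1&u_{12}\\
u_{20}-b&u_{21}+1&u_{22}\end{pmatrix}.$$
Here $\mu=1$ and $E_1=(b-a)u_{02}$, in agreement with Proposition \ref{cone}. The
coefficient of $v_{02}$ in $G$ is $b-a-z_1+z_2$, which gives $b-a=f_1-f_2$.
\end{example}

\begin{remark}
In $G$, each factor $t^b$ comes with a variable $v_{i,b}$. So $\varphi_\gamma$ is also
supported in $\mu K$, and $M$ can be replaced by $\min\{M,\mu\}$ in Theorem
\ref{main}(1). If $\Elim(f)\ne0$, then $E$ divides $\Elim(f+u)$, so $\mu=0$ and
$\alpha$ divides $\Elim(f)$. This is the situation of \cite{DJ24}, whose supports are
smaller than the polytope $(2n+1)Q$ obtained here.
\end{remark}

\begin{proof}[Proof of Corollary \ref{unmixed}]
Let $\cA$ be the union of $\Delta$ and the supports, and let $N:=\#\cA$. Then
$N\le(d+1)^n$ and $V\le d^n$. A triangulation of $\conv(\cA)$ which uses all the
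points of $\cA$ has at least $N-n$ maximal simplices, so $N\le V+n$.

We construct linear combinations $f_0^*,\ldots,f_n^*$ of $f_1,\ldots,f_k$ without
common zeroes. Suppose that $f_0^*,\ldots,f^*_{i-1}$ have been chosen, and that their
zero set $Z\subset\C^n$ is empty or has dimension $n-i$. The monomials in $\cA$ embed
$\C^n$ as an affine variety of degree $V$, on which the $f_j$ are linear forms. By
B\'ezout's inequality, $Z$ has at most $V$ irreducible components. On each of them
some $f_j$ is not identically zero. So the vectors $y$ for which $\sum_jy_jf_j$
vanishes on some component are zeroes of a nonzero polynomial of degree at most $V$.
Such a polynomial cannot vanish on all of $\{y\in\N^k:\sum_jy_j\le V\}$. We choose
$y$ in this set outside its zeroes, and put $f_i^*:=\sum_jy_jf_j$. The dimension of
the zero set drops, and $h(f_i^*)\le h+\log V$.

Apply Theorem \ref{main} to $f_0^*,\ldots,f_n^*$ with $\cA_i=\cA$, $\cB_i=\Delta$ and
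$\omega_{i,a}=h+\log V$. We have $M=M_i=V$, which gives the degree bound. Moreover,
$$\cM(\omega)+2\sum_jM_j\log(2N)\le(n+1)V\big(h+3\log(2V+2n)\big),$$
and $\Theta\le(n+1)N\le(4d)^n$. Rewriting the identity in terms of $f_1,\ldots,f_k$
increases the heights by at most $\log((n+1)V)\le n\log(2d)$. The claim follows,
because
$$(2n+1)n\log(4d)+n^2\log(20nd)+n\log(2d)\le5n^2\log(20nd).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{ssharp}

Choose polynomials $c_{i,a}(s)\in\Z[s]$ of degrees $\omega_{i,a}$ for which the
conclusions of Lemma \ref{curve} hold, and set $f_i(s,t):=\sum_ac_{i,a}(s)t^a$. For
$s\ge1$ the coefficients satisfy $|c_{i,a}(s)|=O(s^{\omega_{i,a}})$. Here and below,
the implied constants do not depend on $s$.

We first check that a system $f$ with $\Elim(f)\ne0$ has no zero $\xi\in U_\Gamma$.
For $t\in\T^n$, the system $(f_i-f_i(t))_i$ has the root $t$, so its eliminant
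vanishes. The torus is dense in $U_\Gamma$, and letting $t\to\xi$ would give
$\Elim(f)=0$. Thus, for all large integers $s$, the polynomials $f_i(s,\cdot)$ have
no common zero in $U_\Gamma$.

By Lemma \ref{curve}, the algebra $\Q[s^{\pm1},t^{\pm1}]/(f_0,\ldots,f_n)$ is reduced,
has dimension $\cM(\omega)$, and is generated by $s$. So it is isomorphic to
$\Q[s]/(\chi)$ for some $\chi\in\Z[s]$ of degree $\cM(\omega)$. Hence there is an
integer $q\ge1$, and there are units $\tau_1,\ldots,\tau_n$ of $\Z[1/q][s]/(\chi)$,
such that $f_i(s,\tau)=0$ in this ring for all $i$. Specializing $s$ to an integer,
we get a ring homomorphism
$$\Z[t^{\pm1}]\longrightarrow\Z[1/q]/(\chi(s))$$
which sends all the $f_i(s,\cdot)$ to zero. In every identity \eqref{bi} for these
polynomials, $\chi(s)$ therefore divides $\alpha$ in $\Z[1/q]$.

Fix an integer $s_0$ with $\chi(s_0)\ne0$, and let $s$ be a large integer congruent
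to $s_0$ modulo $q\chi(s_0)$. Then $\chi(s)/\chi(s_0)$ is an integer congruent to $1$
modulo $q$, so it divides $\alpha$ in $\Z$. Consequently,
$$h(\alpha)\ge\log|\chi(s)/\chi(s_0)|=\cM(\omega)\log s+O(1).$$
Finally, comparing constant terms in \eqref{bi} gives
$$|\alpha|\le\sum_i\|g_i\|_\infty\|f_i\|_1\le\sum_iN_i\,e^{h(g_i)+h(f_i)},$$
which yields the second lower bound. \qed

\end{document}
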